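\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theoint}{Theorem}
\renewcommand{\thetheoint}{\Alph{theoint}}
\newtheorem{corint}[theoint]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\G}{\mathsf G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Kl}{\mathrm{Kl}}

\begin{document}
\title[Fourier coefficients in progressions to composite moduli]{Fourier coefficients of $GL(N)$ automorphic forms in arithmetic progressions to composite moduli}
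\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalski and Ricotta proved a central limit theorem for the coefficients of a $GL(N)$ cusp form, and for the divisor function $d_N$, in residue classes modulo a prime $q$, for sums of length $X=q^{N-o(1)}$. We extend it to a class of moduli containing all squarefree integers, the powers of any fixed integer, and almost all integers. A phase transition appears when $\log(q^N/X)$ crosses the entropy of the hyper-Kloosterman sums modulo $q$. Below it, almost all classes exhibit more than square-root cancellation. Under a fourth moment bound, known for $N=2$ and for $d_N$, we determine the limiting law throughout the transition. We also obtain the Gaussian moments for every squarefree modulus in the range known for primes, and for most squarefree moduli in a larger range.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the results}

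The sums of an arithmetic function over the invertible classes modulo $q$ form a random variable, and one would like to know its law when $q$ is large. Fouvry, Ganguly, Kowalski and Michel \cite{FGKM} found a Gaussian law for the divisor function and for holomorphic cusp forms, when $q$ is prime and the sums have length slightly less than $q^2$. Kowalski and Ricotta \cite{KR} proved the corresponding theorem on $GL(N)$, again for prime $q$, with length $X=q^{N-o(1)}$. For $X=q^\gamma$ they obtained the Gaussian moments of order less than $1/(N-\gamma)$. For $N=2$, Lester and Yesha \cite{LY} removed the smooth weight. Darreye \cite{Da} treated prime power moduli, notably in half-integral weight, and found mixed Gaussian laws. For general moduli, the works known to us concern the variance; see \cite{RS,SZ} and their references.

We determine here what happens for composite moduli. The theorem of \cite{KR} does not extend as it stands: for almost all $q$, it fails in part of its range.

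\subsection{Statement of the results}

Fix $N\geq2$. The letter $f$ denotes one of the following.
\begin{itemize}
\item A cuspidal automorphic representation of $GL(N)$ over $\Q$, with trivial central character, unramified at every prime. We write $L(s,f)=\sum a_f(n)n^{-s}$ and put $\varrho=1$.
\item The divisor function $d_N$, with $L(s,f)=\zeta(s)^N$, $a_f=d_N$ and $\varrho=N^2$. We regard it as self-dual.
\end{itemize}
Let $0\le\theta\leq\frac12-\frac1{N^2+1}$ be such that the Satake parameters at each prime $p$ are bounded by $p^\theta$. The upper value is admissible by the theorem of Luo, Rudnick and Sarnak.

Fix a non-zero smooth compactly supported function $w:(0,\infty)\to\R$, with Mellin transform $\tilde w$. Put
$$
Y=\frac{q^N}X,\qquad R_q=\lim_{s\to1^+}(s-1)^\varrho\sum_{(n,q)=1}\frac{|a_f(n)|^2}{n^s},\qquad \sigma^2=R_q\|w\|_2^2\frac{(\log Y)^{\varrho-1}}{(\varrho-1)!}.
$$
We study the random variable
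$$
E(a)=\frac1{\sigma\sqrt{X/\varphi(q)}}\Biggl(\sum_{n\equiv a\bmod q}a_f(n)w\Bigl(\frac nX\Bigr)-\frac1{\varphi(q)}\operatorname*{Res}_{s=1}\tilde w(s)X^s\sum_{(n,q)=1}\frac{a_f(n)}{n^s}\Biggr),
$$
where $a$ is uniform in $(\Z/q\Z)^\times$. The residue vanishes for cusp forms. Let $\G$ be a standard real Gaussian if $f$ is self-dual, and a rotation invariant complex Gaussian with $\E|\G|^2=1$ otherwise. All limits are taken along sequences $(q,X)$ with $q\to\infty$ and $Y\to\infty$. The number of distinct prime factors of $q$ is $\omega(q)$.

\subsubsection{Moments}

\begin{theoint}[Mixed moments]\label{thA}
Let $\kappa,\lambda\geq0$ be integers with $\nu=\kappa+\lambda\geq1$, and let $\epsilon>0$.
\begin{enumerate}
\item If $q$ is squarefree, $\omega(q)=o(\log Y)$ and $Y\leq q^{1/\nu-\epsilon}$, then $\E(E^\kappa\overline E^\lambda)\to\E(\G^\kappa\overline\G^\lambda)$.
\item There is $\epsilon'>0$ with the following property. If $Q$ is large and $Q^\epsilon\leq Y\leq Q^{1/\nu+\epsilon'}$, then, with $X=q^N/Y$,
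$$
\bigl|\E(E^\kappa\overline E^\lambda)-\E(\G^\kappa\overline\G^\lambda)\bigr|\leq\epsilon
$$
for all but $\epsilon Q$ of the squarefree integers $q\leq Q$.
\end{enumerate}
\end{theoint}

For $X=q^\gamma$, the first part gives the range $\nu<1/(N-\gamma)$ of \cite{KR} for every squarefree modulus. The second part goes beyond that range.

\subsubsection{Limiting laws}

Let $\Theta$ be the trace of a Haar distributed element of $SU(N)$ if $N$ is odd, and of $USp(N)$ if $N$ is even. Define the positive constants
$$
h_N=\E\bigl(|\Theta|^2\log|\Theta|^2\bigr),\qquad s_N^2=\E\bigl(|\Theta|^2\log^2|\Theta|^2\bigr)-h_N^2 .
$$
For instance, $h_2=1/2$ and $s_2^2=\pi^2/3-11/4$. For a prime power $\ell^n$ and a unit $u$, let $\Kl(u;\ell^n)$ be the positive multiple of
$$
\sum_{x_1\cdots x_N\equiv u\bmod\ell^n}e\Bigl(\frac{x_1+\dots+x_N}{\ell^n}\Bigr)
$$
whose mean square over $u$ is $1$. We set
$$
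h(q)=\sum_{\ell\|q}\E_u\bigl(|\Kl(u;\ell)|^2\log|\Kl(u;\ell)|^2\bigr),\qquad r(q)=\prod_{\ell^2\mid q}\ell .
$$
The terms of the entropy $h(q)$ tend to $h_N$ as $\ell\to\infty$.

\begin{theoint}[Central limit theorem and phase transition]\label{thB}
Assume that $\log Y=o(\log q)$ and $\log r(q)=o(\log Y)$.
\begin{enumerate}
\item If $\limsup h_N\omega(q)/\log Y<1-2\theta$, then $E$ converges in law to $\G$.
\item If $\liminf h_N\omega(q)/\log Y>1$, then $\E|E|\ll e^{-c\,\omega(q)}$ for some $c>0$.
\item Assume moreover that $\log r(q)\ll\sqrt{\log Y}$ and that
\begin{equation}\label{R4}
\sum_{n\leq x}|a_f(n)|^4\ll x(\log2x)^{O(1)}.
\end{equation}
If
$$
\frac{\log Y-h(q)}{s_N\sqrt{\omega(q)}}\longrightarrow\tau\in[-\infty,+\infty],
$$
then $E$ converges in law to $\sqrt{\Phi(\tau)}\,\G$, where $\Phi$ is the standard normal distribution function.
\end{enumerate}
\end{theoint}

Parts (1) and (2) are unconditional for every $f$, and the case of prime $q$ in (1) recovers the central limit theorems of \cite{KR}. The bound \eqref{R4} holds for $N=2$, by Rankin--Selberg theory for the symmetric square. It also holds whenever $\theta=0$, hence for $d_N$ and for all symmetric powers of holomorphic eigenforms of level $1$ \cite{NT}. For such $f$, part (3) describes every limiting law of $E$ for squarefree $q$ and $X=q^{N-o(1)}$.

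Almost all $q$ satisfy $\omega(q)\sim\log\log q$ and $r(q)\leq\log\log\log q$, so we obtain the following.

\begin{corint}[Almost all moduli]
Assume \eqref{R4} and let $X=q^N/(\log q)^A$ with $A>0$. Along a set of moduli of density one, $E$ converges in law to $\G$ if $A>h_N$, and to $0$ if $A<h_N$. For $N=2$ the threshold is $A=1/2$.
\end{corint}

The condition on $r(q)$ cannot be removed from Theorem~\ref{thB}(1), even for squares of primes (Remark~\ref{counter}). The obstruction comes from power residue characters. A zero-free half-plane removes it for larger $Y$.

\begin{theoint}[Arbitrary moduli]\label{thD}
Assume that there is $c_0>0$ such that $L(s,f\times f\times\chi)$ and $L(s,f\times\bar f\times\chi)$ do not vanish for $\Re s>1-c_0$, for all Dirichlet characters $\chi$. If $\log Y=o(\log q)$ and $\log q/\log\log q=o(\log Y)$, then $E$ converges in law to $\G$, with no condition on $q$.
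\end{theoint}

For $d_N$, the hypothesis is the quasi-Riemann hypothesis for Dirichlet $L$-functions, which is proved in the recent preprint \cite{Op}. Granting that result, the central limit theorem for $d_N$ holds in this range for every modulus.

\begin{remark}
We do not prove the central limit theorem for $X=q^\gamma$ with $\gamma\in(N-1,N)$ fixed, which is expected in \cite{KR}. Theorem~\ref{thA} gives only finitely many moments there.
\end{remark}

\subsection{Strategy of the proof}

As in \cite{FGKM,KR}, a Vorono\u{\i} formula writes $E(a)$ as a combination of about $Y$ hyper-Kloosterman sums $K(am)$, which are nearly independent. For composite $q$, each $K(am)$ is a product of $\omega(q)$ independent factors. It is usually small (compare \cite{FM}), and its mean square comes from values with $|K|^2\approx e^{h(q)}$. The transition occurs when $Y$ samples are just enough to meet such values. For truly independent terms, this mechanism is known from the random energy model \cite{BKL,BBM}.

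Near the transition the moments of $E$ are dominated by rare values. We therefore truncate $K$, using a Mellin integral which preserves its factorization. The moments of the truncated sum are governed by a random variance $V(a)$, and the main work is to show that $V$ is asymptotically constant. The local correlations do not decay fast enough to be multiplied over all $\ell\mid q$. We cancel them by averaging over $m$, using Rankin--Selberg theory at the small primes and the factorization of $m$ at the large ones.

\subsection{Organisation of the paper}

Section~\ref{s2} collects the automorphic input, and Section~\ref{s3} the Vorono\u{\i} formula. Correlations of Kloosterman sums are studied in Section~\ref{s4}, and the random variance in Section~\ref{s5}. Theorem~\ref{thA} is proved in Section~\ref{s6}, and Theorems~\ref{thB} and~\ref{thD} in Section~\ref{s7}.

\subsection*{Notations}
The letters $\ell,p$ denote primes, and $e(x)=e^{2\pi ix}$. We abbreviate $\omega=\omega(q)$ and $r=r(q)$, and put $m^*=(-1)^Nm$. Averages over $a$ are taken in $U=\prod_{\ell\mid q}\Z_\ell^\times$. The $\nu$-th moment of a standard real Gaussian is $\mathsf m_\nu$. The constants $C,c>0$ may change from line to line and depend on $f$, $w$ and the other fixed parameters. We fix $0<\delta<1/(4N^2+4)$, with also $\delta<c_0/2$ in the setting of Theorem~\ref{thD}. We often use $\omega\ll\log q/\log\log q$ and $\sum_{\ell\mid q}\ell^{-c}\ll\omega^{1-c}$ for $0<c<1$.

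\section{Quick review of automorphic $L$-functions}\label{s2}

See \cite[Chapter 5]{IK} and \cite[Sections 2--3]{Ji} for the standard facts below. The Satake parameters $\alpha_{j,p}$, $1\le j\le N$, have product $1$. Let $\chi$ be primitive modulo $t$, with $\chi(-1)=(-1)^e$, and let $g(\chi)$ be its Gauss sum divided by $\sqrt t$. Then
\begin{equation}\label{FE}
L(s,f\times\chi)=g(\chi)^Nt^{N(1/2-s)}\gamma_e(s)L(1-s,\bar f\times\bar\chi).
\end{equation}
The functions $\gamma_0,\gamma_1$ are holomorphic for $\Re s\leq1/2+\delta$, grow polynomially in vertical strips, and have modulus $1$ on $\Re s=1/2$.

Let $A_f(n)$ be the coefficients of $L(s,f\times\bar f)$. One has $|a_f(n)|^2\leq A_f(n)$, with equality at primes. Jiang \cite[Theorem 1.3]{Ji} proved that
\begin{equation}\label{Jiang}
\sum_p\sum_{k\geq2}A_f(p^k)p^{-ks}<\infty\qquad\text{for }s>1-\frac1{N^2+1}.
\end{equation}
This is trivial for $d_N$. Put $\cD_p(s)=\sum_{k\geq0}|a_f(p^k)|^2p^{-ks}$. Rankin--Selberg theory, its prime number theorem and \eqref{Jiang} give, for $x\geq2$,
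\begin{equation}\label{Cheb}
\sum_{n\leq x}A_f(n)\ll x(\log x)^{\varrho-1},\qquad\sum_{p\leq x}A_f(p)\log p\ll x,\qquad\prod_{p\leq x}\cD_p(1)\asymp(\log x)^\varrho.
\end{equation}
We have $R_q=R_1\prod_{\ell\mid q}\cD_\ell(1)^{-1}$, with $R_1>0$ by the proof below. Since $\cD_\ell(1)=1+O(\ell^{2\theta-1})$, splitting the product at $(\omega+2)^C$ gives
\begin{equation}\label{Rq}
R_q\gg(\log(\omega+2))^{-C}.
\end{equation}

\begin{lemma}\label{RS}
Let $F$ be fixed and smooth on $(0,\infty)$, with $x^jF^{(j)}(x)\ll_{j,A}\min(x^{2\delta},x^{-A})$ for all $j,A\geq0$. Let $\alpha$ be $|a_f|^2$, $a_f^2$ or $\bar a_f^2$. Let $\chi$ be primitive of conductor $t\mid q^\infty$, and let $y\to\infty$ with $\omega\ll\log y$. If $t=1$ and $\alpha=|a_f|^2$, then
$$
\sum_{(n,q)=1}\frac{\alpha(n)\chi(n)}nF\Bigl(\frac ny\Bigr)=\Bigl(\int_0^\infty F(x)\frac{dx}x+o(1)\Bigr)R_q\frac{(\log y)^{\varrho-1}}{(\varrho-1)!}.
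$$
Otherwise the sum is $O(t^Cy^{-\delta/2})$. Under the hypothesis of Theorem~\ref{thD}, one can replace $t^C$ by $\exp(C(\log t)^{1-c})$.
\end{lemma}

\begin{proof}
Let $L(s)=\prod L_p(s)$ be the Rankin--Selberg $L$-function attached to $\alpha$, twisted by $\chi$. As $f$ is unramified with trivial central character, $L$ has a pole only in the first case. The pole is then at $s=1$, of order $\varrho$. Write
$$
\cD(s)=\sum_{(n,q)=1}\alpha(n)\chi(n)n^{-s}=L(s)\prod_{\ell\mid q}L_\ell(s)^{-1}\prod_{p\nmid q}H_p(s).
$$
The coefficients of $\log L_p$ are dominated by those of $\log L_p(s,f\times\bar f)$, which are non-negative. The coefficient of $p^{-ks}$ in $H_p$ is therefore at most that in $L_p(s,f\times\bar f)^2$, hence at most $2^kA_f(p^k)$. It vanishes for $k=1$. By \eqref{Jiang}, the product of the $H_p$ converges absolutely for $\Re s\geq1-\delta$ (see also \cite{SZ}). In that region the product over $\ell\mid q$ is $\ll\exp(C\omega^{1-\delta})=y^{o(1)}$.

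Apply Mellin inversion, move the contour to $\Re s=1-\delta$, and use the convexity bound. This proves the first two claims when $\varrho=1$. For $d_N$ and $t=1$, the function $(s-1)^\varrho\cD(s)/R_q$ is bounded for $|s-1|\leq c/\log(\omega+2)$, so the lower order terms of the residue are negligible. Finally, the zero-free half-plane gives $\log L(s)\ll(\log(t|s|+3))^{1-c}$ on our line, by the Borel--Carath\'eodory and three circles theorems.
\end{proof}

\section{The Vorono\u{\i} formula for a general modulus}\label{s3}

\subsection{The kernels}

Define
$$
B_e(y)=\frac1{2\pi i}\int_{(1/2)}\tilde w(s)\gamma_e(s)y^{s-1/2}ds,\qquad B(\pm y)=\frac{B_0(y)\pm B_1(y)}2\qquad(y>0).
$$
Contour shifts and Parseval's formula give
\begin{equation}\label{B}
y^jB^{(j)}(y)\ll_{j,A}\min(|y|^\delta,|y|^{-A}),\qquad\int_\R|B(y)|^2\frac{dy}{|y|}=\|w\|_2^2.
\end{equation}
For $\ell^k\|q$, $j\geq0$ and $u\in\Z_\ell^\times$, put
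$$
K_\ell(\ell^ju)=\begin{cases}\Kl(u;\ell^{n})&\text{if }j=N(k-n)\text{ with }1\leq n\leq k,\\1&\text{if }j>N(k-1),\\0&\text{otherwise.}\end{cases}
$$
Let $K=\prod_{\ell\mid q}K_\ell$. We factor $K=K'K''$, where $K'$ is the product over $\ell\|q$ and $K''$ is the product over $\ell\mid r$. Note that $\overline{K_\ell(x)}=K_\ell(x^*)$.

\subsection{The formula}

We always write a non-zero integer as $m=dn$, with $0<d\mid q^\infty$ and $(n,q)=1$. General Vorono\u{\i} formulas are given in \cite{IT}. We derive the version that we need directly.

\begin{proposition}\label{Vor}
There are $\upsilon\in U$ and numbers $\beta_\ell(j)$, depending only on $f$, $\ell$, $v_\ell(q)$ and $j$, such that
$$
E(a)=\frac1\sigma\sum_{m\neq0}c_mK(a\upsilon m),\qquad c_m=\beta(d)\frac{\overline{a_f(|n|)}}{\sqrt{|n|}}B\Bigl(\frac mY\Bigr),\qquad\beta(d)=\prod_{\ell\mid q}\beta_\ell(v_\ell(d)).
$$
One has $\E|K(am)|^2=1$ whenever $\beta(d)\neq0$. Moreover $\beta_\ell(0)>0$ and
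\begin{equation}\label{beta}
\sum_{j\geq0}|\beta_\ell(j)|^2=1,\qquad\sum_{j\geq1}|\beta_\ell(j)|^2\ell^{sj}\ll\ell^{Ns-1}\quad(0\leq s\leq\delta).
\end{equation}
If $f$ is self-dual, then $\overline{c_m}=c_{m^*}$.
\end{proposition}

\begin{proof}
Detect the congruence with the characters $\chi=\prod\chi_\ell$ modulo $q$, apply Mellin inversion and move to $\Re s=-1$. The only residue is the one subtracted in $E(a)$. Put $z_\ell=\ell^{s-1/2}\prod_{\ell'\neq\ell}\bar\chi_{\ell'}(\ell)$. By \eqref{FE} and the twisted multiplicativity of Gauss sums,
$$
\sum_na_f(n)\chi(n)n^{-s}=\gamma_e(s)\prod_{\ell\mid q}\Gamma_\ell(\chi_\ell,z_\ell)\sum_n\overline{a_f(n)\chi(n)}\,n^{s-1}
$$
in the sense of analytic continuation. Here $\Gamma_\ell(\psi,z)=g(\psi)^Nz^{-Nn}$ if $\psi$ has conductor $\ell^n>1$, and
$$
\Gamma_\ell(1,z)=\prod_{j=1}^N\frac{1-\alpha_{j,\ell}\ell^{-1/2}z^{-1}}{1-\overline{\alpha_{j,\ell}}\ell^{-1/2}z}.
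$$
For $\ell^k\|q$, expand $\Gamma_\ell(\psi,z)=\sum_{j\geq0}\gamma_\ell(\psi,j)z^{j-Nk}$. Since $B_e(y)=B(y)+\chi(-1)B(-y)$, summing over $\chi$ gives the stated formula, with $\upsilon_\ell$ the unit part of $q^{-N}$ and with $\beta_\ell(j)K_\ell(\ell^ju)$ replaced by
$$
W_\ell(\ell^ju)=\varphi(\ell^k)^{-1/2}\sum_{\psi\bmod\ell^k}\gamma_\ell(\psi,j)\bar\psi(u).
$$
The coefficient $\gamma_\ell(1,j)$ vanishes for $j<N(k-1)$ and equals $(-\ell^{-1/2})^N$ for $j=N(k-1)$. The multiplicative Fourier coefficients of a hyper-Kloosterman sum are the $N$-th powers of Gauss sums. Hence $W_\ell(\ell^ju)=\beta_\ell(j)K_\ell(\ell^ju)$, with $|\beta_\ell(j)|^2=\varphi(\ell^k)^{-1}\sum_\psi|\gamma_\ell(\psi,j)|^2$.

As $|\Gamma_\ell|=1$ on $|z|=1$, Parseval's formula gives the first part of \eqref{beta}. For the second, we have $|\beta_\ell(Ni)|^2\leq\ell^{-i}$ for $i<k$. Also $|\beta_\ell(Nk+j)|^2\ll\ell^{-k}\min(1,\ell^{-2\delta j})$ for $j>-N$, by Cauchy's inequality on $|z|=1$ and $|z|=\ell^\delta$.

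If $f$ is self-dual, then the $\beta_\ell(j)$ are real. Conjugating \eqref{FE} gives $\overline{\gamma_e(\bar s)}=(-1)^{Ne}\gamma_e(s)$, so that $\overline{B(y)}=B(y^*)$.
\end{proof}

The factor $\upsilon$ does not affect the law of $E$, and we omit it. If $f$ is self-dual, put $\zeta=1$ and $\mathsf v=1$. Otherwise fix $\zeta$ with $|\zeta|=1$ and put $\mathsf v=1/2$. Then
\begin{equation}\label{S}
\Re(\zeta E(a))=\sum_{m\neq0}b_mK(am),\qquad b_m=\frac{\zeta c_m+\overline{\zeta c_{m^*}}}{2\sigma}=\overline{b_{m^*}}.
\end{equation}
It suffices to compare these real variables with $\Re(\zeta\G)$, which has variance $\mathsf v$. For laws, this is the Cram\'er--Wold theorem. Each mixed moment is a linear combination of finitely many moments of the variables \eqref{S}. We regard $\mu(m)=|b_m|^2$ as a measure on the non-zero integers.

\section{Correlations of hyper-Kloosterman sums}\label{s4}

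\subsection{Prime moduli}

\begin{lemma}\label{Katz}
Let $x_1,\dots,x_\nu\in\mathbb F_\ell^\times$ satisfy $x_i\notin\{x_j,x_j^*\}$ for $i\neq j$. Let $\Theta_1,\dots,\Theta_\nu$ be independent copies of $\Theta$. Then
$$
\E F(\Kl(ax_1;\ell),\dots,\Kl(ax_\nu;\ell))=\E F(\Theta_1,\dots,\Theta_\nu)+O(\|F\|\ell^{-c}),
$$
where $\|F\|$ is the H\"older norm of exponent $1/2$ on a sufficiently large fixed ball. For a fixed polynomial $F$ in the variables and their conjugates, the error is $O(\ell^{-1/2})$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is large. Our normalization differs from the usual one by a factor $1+O(1/\ell)$. The sum of the $\nu$ dilated Kloosterman sheaves has arithmetic and geometric monodromy group $SL_N^\nu$ for odd $N$, and $Sp_N^\nu$ for even $N$ (\cite[Theorem 11.1]{Ka}, \cite[Section 4]{KR}). By \cite[Section 3.6]{Ka}, the average of a non-trivial irreducible character of dimension $D$ over the Frobenius classes is $O(D\ell^{-1/2})$. Expanding in characters gives the error $O(\|F\|_{C^A}\ell^{-1/2})$ for smooth $F$ and some fixed $A$. For general $F$, mollify at scale $\ell^{-1/(4A)}$.
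\end{proof}

\subsection{Prime power moduli}

We use the $\ell$-adic stationary phase formula. Suppose that $n\geq2$ and $\ell\nmid2N$, or that $n\geq n_0(N)$. Then
\begin{equation}\label{SP}
\Kl(u;\ell^n)=\sum_{x\in\Z_\ell,\ x^N=u}\mathfrak g(x)e(Nx/\ell^n),
\end{equation}
where $|\mathfrak g(x)|=|N|_\ell^{-1/2}$, and $\mathfrak g(x)$ depends only on $\ell^n$ and on $x$ modulo squares. See \cite{DF}, and \cite{He} for $\ell\mid2N$. Indeed, the critical points of $x_1+\dots+x_{N-1}+u/(x_1\cdots x_{N-1})$ are the points $(x,\dots,x)$ with $x^N=u$. The Hessian there is $x^{-1}$ times a fixed matrix of determinant $N$. The threshold $n_0$ is uniform in $u$, because multiplying $u$ by an $N$-th power only rescales the phase by a unit. Together with Deligne's bound, \eqref{SP} shows that $|K_\ell|\leq C$ in all cases.

For $\m=(m_1,\dots,m_\nu)$, let $\mathbf x,\mathbf x'$ run over the tuples of roots $x_i^N=m_i$. Define the non-zero homogeneous integer polynomials
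$$
\cN(\m)=\prod_{\mathbf x}\sum_ix_i,\qquad P(\m)=2N\prod_im_i\prod_{i<j}(m_i^2-m_j^2)\prod_{\mathbf x\neq\mathbf x'}\sum_i(x_i-x_i').
$$

\begin{lemma}\label{pp}
Let $\ell^k\|q$ with $k\geq2$. The following hold for a suitable constant $C$.
\begin{enumerate}
\item If $k>Cv_\ell(2Nm_1\cdots m_\nu\cN(\m))$, then $\E\prod_iK_\ell(am_i)=0$.
\item If $k>Cv_\ell(P(\m))$, then $\E\prod_i|K_\ell(am_i)|^2=\E\prod_i|K_\ell(ay_i^Nm_i)|^2$, where $a,y_1,\dots,y_\nu$ are independent and uniform in $\Z_\ell^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whether or not the valuation is zero, the hypothesis ensures that \eqref{SP} applies. Thus $K_\ell(am_i)=\sum_{x_i^N=am_i}\mathfrak g(x_i)e(Nx_i/\ell^k)$, with the obvious meaning for $\mathfrak g$. Expand the product, replace $a$ by $ay^N$, and average over $y\in1+4\ell\Z_\ell$. Such $y$ are squares, so the factors $\mathfrak g$ do not change. A term with phase $e(N\Sigma/\ell^k)$ therefore survives only if $\ell^k\mid4\ell N\Sigma$.

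In (1), $\Sigma$ divides $\cN(\m)$, so no term survives. In (2), only the terms with $\mathbf x=\mathbf x'$ survive. They give the average of $\prod_i|N|_\ell^{-1}\#\{x\in\Z_\ell:x^N=am_i\}$. Averaging over each $y_i$ separately gives the same value for the right-hand side.
\end{proof}

\subsection{Truncation}

Let
\begin{equation}\label{phi}
\phi(x)=\frac1{2\pi i}\int_{(1/2)}x^{-s}\Omega(s)\frac{ds}s,\qquad\Omega(s)=\exp(1-\cos(s/4)).
\end{equation}
For $|\Re s|\leq2$ we have $\Omega(s)\ll\exp(-ce^{|s|/4})$. The function $\phi$ is real and bounded, with $\phi(x)=1+O(x^2)$ and $\phi(x)\ll x^{-2}$. For $Z\geq1$, put
$$
K^Z(x)=K(x)\,\phi(|K'(x)|/Z),\qquad K^\infty=K.
$$
Then
\begin{equation}\label{trunc}
|K^Z|\ll\min\bigl(|K|,C^{\omega(r)}Z\bigr),\qquad\E|K(am)-K^Z(am)|\ll Z^{-1}.
\end{equation}

\begin{proposition}\label{off}
If $0<|m_i|\leq M$, $Z_i\in[1,M]\cup\{\infty\}$ and $\cN(\m)\neq0$, then
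$$
\E\prod_{i=1}^\nu K^{Z_i}(am_i)\ll q^{-c}M^C.
$$
\end{proposition}

\begin{proof}
Insert \eqref{phi} for each finite $Z_i$, and put $s_i=0$ for the other indices. The average now factors over $\ell\mid q$. Let
$$
\Delta=2N\cN(\m)\prod_im_i\prod_{m_i\neq\pm m_j}(m_i^2-m_j^2),\qquad0<|\Delta|\ll M^C.
$$
By Lemma~\ref{pp}(1), the product vanishes unless the part of $q$ supported on $r$ is at most $|\Delta|^C$.

For $\ell\|q$ with $\ell\nmid\Delta$, apply Lemma~\ref{Katz} to $\prod K_\ell(am_i)|K_\ell(am_i)|^{-s_i}$. The law of $\Theta$ is invariant under the $N$-th roots of unity for odd $N$, and under $\pm1$ for even $N$. So the main term vanishes unless $\m$ splits into pairs $(m,m^*)$ and constant $N$-tuples. Such a splitting would force $\cN(\m)=0$. The local factor is therefore $\ll\ell^{-c}\prod(1+|s_i|)$. All other local factors are bounded. We conclude by noting that
$$
C^\omega\int_{(1/2)}|\Omega(s)|(1+|s|)^\omega|ds|\leq(C\log(\omega+2))^\omega=q^{o(1)}.\qedhere
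$$
\end{proof}

Since $\cN(m,m'^*)=0$ only for $m=m'$, the case $\nu=2$ gives an orthogonality relation. If $J=K^{Z_1}$ or $J=K^{Z_1}-K^{Z_2}$, then for any coefficients $e_m$,
\begin{equation}\label{orth}
\E\Bigl|\sum_{0<|m|\leq M}e_mJ(am)\Bigr|^2=\sum_m|e_m|^2\bigl(\E|J(am)|^2+O(q^{-c}M^C)\bigr).
\end{equation}

\section{Asymptotics of the random variance}\label{s5}

In this section we assume either that $\omega\ll\log Y$ and $\log r=o(\log Y)$, or that the hypotheses of Theorem~\ref{thD} hold. In both cases $\omega\ll\log Y$ and $\omega(r)=o(\log Y)$. By Rankin's trick, $q$ has $Y^{o(1)}$ divisors up to $Y$. We put
$$
H=\exp\bigl((\log Y)^{1/3}\bigr),\qquad\varepsilon=\Bigl(\frac1{\log\log Y}+\frac{\omega(r)}{\log Y}\Bigr)^{1/3}=o(1).
$$

\subsection{The measure $\mu$}

Let $u(m)$ be the largest divisor of $m$ composed of primes $p$ with $p\mid Nq$ or $p^2\mid m$.

\begin{lemma}\label{mu}
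We have
\begin{equation}\label{mu1}
\sum_m\mu(m)u(m)^\delta\ll e^{C(\log Y)^{1/4}},\qquad\max_m\mu(m)\ll Y^{-c},\qquad\sum_m\mu(m)\to\mathsf v.
\end{equation}
Moreover, there is $\delta_1>0$ with the following property. Let $d\leq Y^{1/2}$, and let $\chi$ be a non-trivial character of $U$ which is the product of a character of conductor at most $Y^{\delta_1}$ and a character of $\prod_{\ell\mid r}\Z_\ell^\times/\Z_\ell^{\times N}$. Then
\begin{equation}\label{equi}
\sum_{(n,q)=1}\mu(dn)\chi(n)\ll|\beta(d)|^2Y^{-\delta_1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{beta}, $\sum|\beta(d)|^2d^\delta\leq\exp(C\omega^{1/4})$. By \eqref{Jiang}, the sum of $|a_f(u)|^2u^{\delta-1}$ over all possible values $u$ of $u(m)/d$ is bounded. The sum over the remaining factor of $m$ is $\ll(\log Y)^{\varrho-1}$, by \eqref{Cheb} and \eqref{B}. With \eqref{Rq}, this gives the first bound. The second follows from $|c_m|^2\ll Y^{o(1)}|dn|^{-\delta}|m/Y|^\delta$.

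For the total mass we may now assume that $d\leq H$. Expand $|b_{dn}|^2$ and apply Lemma~\ref{RS} with $y=Y/d$, for each sign of $n$. The limit follows from \eqref{B} and $\sum|\beta(d)|^2=1$. The same expansion proves \eqref{equi}, since $\chi$ has conductor at most $2NrY^{\delta_1}$.
\end{proof}

Call $m$ \emph{regular} if $Y/H\leq|m|\leq YH$, $u(m)\leq H$, and $m$ has a prime factor in $I=(Y^{\varepsilon^2},Y^\varepsilon]$. Such a prime divides $m$ exactly once and does not divide $q$.

\begin{lemma}\label{reg}
The irregular integers have measure $o(1)$. If $\ell\mid q$ and $\ell>Y^\varepsilon$, then the regular integers in any one class modulo $\ell$ have measure $\ll Y^{-c\varepsilon^2}$.
\end{lemma}

\begin{proof}
The first two conditions fail on a set of measure $o(1)$, by \eqref{Cheb}, \eqref{B} and \eqref{mu1}. Let $g(n)$ be $|a_f(n)|^2$, restricted to the $n$ coprime to $q$ and free of primes in $I$. By \eqref{Jiang} and \eqref{Cheb}, the inequality
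$$
\sum_{n\leq x}g(n)\ll\frac x{\log x}\sum_{n\leq x}\frac{g(n)}n
$$
of \cite[Theorem 01]{HT} applies uniformly. The primes $\ell\mid q$ above $Y^{\varepsilon^2}$ contribute $1+o(1)$ to $R_q$. So for $Y^{1/2}\leq x\leq Y^2$, the right-hand side is $\ll\varepsilon^\varrho R_qx(\log Y)^{\varrho-1}$. Among the integers satisfying the first two conditions, the third therefore fails on a set of measure $O(\varepsilon)$.

For the second claim, write $m=pm'$ with $p\in I$. Since $\ell\nmid m$, the integer $m'$ and the class of $m$ modulo $\ell$ determine $p$. The measure is thus $\ll(\log Y)^C\max_{p\in I}p^{2\theta-1}$.
\end{proof}

\subsection{Concentration}

\begin{proposition}\label{conc}
Let $Z\in[1,Y]\cup\{\infty\}$. Let $\cR$ be a set of regular integers whose complement has measure $o(1)$, and assume that $\mu(m)|K^Z(am)|^2=o(1)$ uniformly for $m\in\cR$ and $a\in U$. Put
$$
V(a)=\sum_{m\in\cR}\mu(m)|K^Z(am)|^2,\qquad W=\sum_{m\neq0}\mu(m)\,\E|K^Z(am)|^2.
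$$
Then $\E V^\nu=W^\nu+o(1)$ for every fixed $\nu$.

If $q$ is squarefree, $\omega=o(\log Y)$ and $Z=\infty$, the same conclusion holds for $\cR=\{0<|m|\leq M\}$, where $YH\leq M\leq Y^2$.
\end{proposition}

\begin{proof}
Call a $\nu$-tuple $\m$ \emph{proper} if the $|m_i|$ are distinct and at most $Y^2$. Write $\mu(\m)=\prod\mu(m_i)$ and $\cC(\m)=\E\prod|K^Z(am_i)|^2$. We have $\E V=W+o(1)\ll1$, and the improper tuples contribute $o(\E V^{\nu-1})$ to $\E V^\nu$. By induction and Jensen's inequality, it suffices to prove that
\begin{equation}\label{goal}
\sum_{\m\in\cR^\nu\text{ proper}}\mu(\m)\cC(\m)\leq W^\nu+o(1).
\end{equation}
Choose $\eta_2>0$ small in terms of $\delta_1$ and $\nu$, then $\eta_1$ small in terms of $\eta_2$, and then $\eta$ small in terms of $\eta_1$. A prime $\ell\mid q$ is \emph{small} if $\ell\leq Y^\eta$, and \emph{large} otherwise. Let $q_0$ be the part of $q$ composed of small primes.

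\emph{Step 1: local factors.} If $Z<\infty$, insert \eqref{phi} twice for each $i$, on the line $\Re s=1/\log Y$, and cut the integrals at height $T=(\log\log Y)^2$. Since $|K|\leq Y^C$, we get
$$
\cC(\m)=\int\prod_{\ell\mid q}C_\ell(\m)\,d\pi(\mathbf s)+O(Y^{-1}),\qquad C_\ell(\m)=\E\prod_i|K_\ell(am_i)|^{2-s_i},
$$
where $s_i$ is replaced by $0$ when $\ell\mid r$. The complex measure $\pi$ is independent of $\m$. It has total variation $\ll(\log Y)^C$ and is supported on $0\leq\Re s_i\leq1$, $|s_i|\ll T$. If $Z=\infty$, it is the unit mass at $0$.

Let $U_\ell=\Z_\ell^\times$ if $\ell\|q$, and $U_\ell=\Z_\ell^{\times N}$ if $\ell\mid r$. Define $C_\ell^\circ$ like $C_\ell$, with $am_i$ replaced by $ay_im_i$, where the $y_i$ are independent and uniform in $U_\ell$. Put $D_\ell=C_\ell-C_\ell^\circ$. These functions are bounded, and they have the following properties.
\begin{itemize}
\item[(a)] If $\ell\|q$, then $|C_\ell^\circ|\leq1$. If also $\ell\nmid\prod m_i\prod_{i<j}(m_i^2-m_j^2)$, then $D_\ell\ll T\ell^{-c}$, by Lemma~\ref{Katz}.
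\item[(b)] If $\ell\mid r$, then $D_\ell=0$ unless $v_\ell(q)\leq Cv_\ell(P(\m))$, by Lemma~\ref{pp}(2).
\item[(c)] Fix the $d_i$ in $m_i=d_in_i$. Then $C_\ell^\circ$ depends only on the $n_i$ modulo $U_\ell$. The function $D_\ell$ depends only on the $n_i$ modulo $\ell^{v_\ell(q)}$, and has mean zero over $\n\in(\Z_\ell^\times)^\nu$.
\end{itemize}
Define $\cC'(\m)=\E\prod|K^Z(ay_im_i)|^2\geq0$, with the $y_i$ independent and uniform in $\prod_{\ell\text{ large}}U_\ell$. It has the same integral representation as $\cC$, with $C_\ell^\circ$ in place of $C_\ell$ at the large primes. For proper $\m$, the integer in (a) has $O(\log Y/\log\log Y)$ prime factors. Hence $\cC(\m)$, $\cC'(\m)$ and all partial products of their local factors are $\ll Y^{C\varepsilon^3}$.

\emph{Step 2: large primes.} For a large prime $\ell$, the polynomial $P$ is non-zero modulo $\ell$. By Lemma~\ref{reg} and induction on the number of variables, the $\m\in\cR^\nu$ with $\ell\mid P(\m)$ have measure $\ll Y^{-c\varepsilon^2}$. Summed over $\ell$, they contribute $\ll\omega Y^{C\varepsilon^3-c\varepsilon^2}=o(1)$ to \eqref{goal}. For the other proper tuples, (a) and (b) give $\cC(\m)=\cC'(\m)+O(Y^{-c})$. By positivity, \eqref{goal} will follow from
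\begin{equation}\label{model}
\sum_{\m\text{ proper}}\mu(\m)\cC'(\m)=W^\nu+o(1).
\end{equation}

\emph{Step 3: exceptional tuples.} Fix $d_1,\dots,d_\nu\leq Y^\eta$ and a divisor $t\leq Y^{\eta_2}$ of $q$. Suppose that $F(\n)$ depends only on the $n_i$ modulo $t$ and on their images in $\prod_{\ell\mid r}\Z_\ell^\times/U_\ell$. This last group has order at most $(2N)^{\omega(r)}=Y^{o(1)}$. Expanding $F$ in characters and using \eqref{equi}, we obtain
\begin{equation}\label{per}
\sum_{\n}\mu(\m)\bigl(F(\n)-\E F\bigr)\ll\|F\|_\infty Y^{-\delta_1/2}\prod_i|\beta(d_i)|^2,
\end{equation}
where $\E F$ is the mean over $U^\nu$.

Call $\m$ \emph{exceptional} if it is improper, if some $d_i>Y^\eta$, or if $(P(\m),q_0)>Y^{\eta_1}$. We claim that these tuples have measure $\ll Y^{-c}$. For the first two conditions, this follows from \eqref{mu1} and \eqref{B}. In the third case, $P(\m)$ is divisible by some $t\mid q_0$ with $Y^{\eta_1}<t\leq Y^{\eta_1+\eta}$. The zeros of a fixed non-zero polynomial modulo $t$ have density $\ll t^{-c}$. So the $\n\in U^\nu$ with $t\mid P(\m)$ have density $\ll Y^{\nu\eta-c\eta_1}$. The claim follows from \eqref{per}, summed over the $Y^{o(1)}$ values of $t$.

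\emph{Step 4: small primes.} The integrand of $\cC'$ equals $\sum_tF_t(\m)$, where
$$
F_t=\prod_{\ell\mid t}D_\ell\prod_{\ell\mid q,\ \ell\nmid t}C_\ell^\circ
$$
and $t$ runs over the divisors of $q_0$ with $(t,q_0/t)=1$. Suppose that $\m$ is not exceptional, $t>Y^{\eta_2}$ and $F_t(\m)\neq0$. Write $t=t't''$, where $t'$ collects the primes dividing $P(\m)$. By (b), $t'\leq Y^{C\eta_1}$, while $t''>Y^{\eta_2/2}$ is composed of primes $\ell\|q$. By (a) and Rankin's trick, these $t$ contribute in total
$$
\ll Y^{o(1)}Y^{-c\eta_2/4}\prod_{\ell\mid q}(1+CT\ell^{-c/2})\ll Y^{-c\eta_2/5}.
$$
The sum over $t\leq Y^{\eta_2}$ is $\ll Y^{o(1)}$ for every $\m$. By Step 3, we may therefore replace the integrand by this shorter sum, and then sum over all $\m$ with $d_i\leq Y^\eta$, at a total cost $O(Y^{-c})$.

Now apply \eqref{per} to each $F_t$. By (c), $\E F_t=0$ for $t>1$, and
$$
\int\E F_1\,d\pi=\prod_i\E|K^Z(am_i)|^2+O(Y^{-1}).
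$$
This proves \eqref{model}, and hence the first assertion.

For the second assertion, each term of $V$ is $\ll Y^{-c}C^\omega=o(1)$, and $C_\ell^\circ=1$. For proper $\m$, only $O(1)$ large primes divide the integer in (a), so $\cC(\m)\ll\cC'(\m)$. By \eqref{model}, all moments of $V$ are bounded. The first assertion and Lemma~\ref{reg} show that $V-W\to0$ in probability, and the result follows.
\end{proof}

\section{Asymptotics of the mixed moments}\label{s6}

In this section $q$ is squarefree and $\omega=o(\log Y)$. We write $A\preccurlyeq A'$ for $|A|\leq Y^{o(1)}A'$, so that $C^\omega\preccurlyeq1$. By \eqref{B}, we may cut \eqref{S} at some $M=Y^{1+o(1)}\geq YH$ depending only on $Y$. Up to $o(1)$, its $\nu$-th moment is then
$$
\sum_{0<|m_i|\leq M}b_{m_1}\cdots b_{m_\nu}\cK_q(\m),\qquad\cK_q=\prod_{\ell\mid q}\cK_\ell,\qquad\cK_\ell(\m)=\E\prod_iK_\ell(am_i).
$$

\subsection{The combinatorial analysis}

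Let $g_{ij}=(m_i^2-m_j^2,q)$. Join two distinct indices $i,j$ if $m_i=\pm m_j$ or $g_{ij}>M$. Given $m_i$, this happens for $\preccurlyeq1$ values of $m_j$. So the sum of $\prod|b_{m_i}|$ over the values on a connected component of size $k\geq2$ is $\preccurlyeq\sum|b_m|^k$. We distinguish three types of tuples which contribute to the error.

\emph{Type I: some index $i$ is isolated.} Lemma~\ref{Katz} gives $\cK_\ell\ll\ell^{-1/2}$ unless $\ell\mid m_i\prod_{j\neq i}g_{ij}$. Thus
\begin{equation}\label{typeI}
|\cK_q(\m)|^2\preccurlyeq q^{-1}(m_i,q)\prod_{j\neq i}g_{ij}.
\end{equation}
The sum of $g_{ij}$ over the $m_j$ with $g_{ij}\leq M$ is $\preccurlyeq M$, and so is the sum of $(m_i,q)$ over $m_i$. Apply Cauchy's inequality in each $m_j$, and then in $m_i$. The contribution $\Sigma(q)$ of these tuples is $\preccurlyeq q^{-1/2}M^{\nu/2}$.

\emph{Type II: no index is isolated, and some component has size at least $3$.} These tuples contribute $\preccurlyeq\max|b_m|\ll Y^{-c}$.

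\emph{Type III: all components have size $2$, and one of them, say $\{1,2\}$, has $m_2\neq m_1^*$.} Since $\E\Theta=0$, and $\E\Theta^2=0$ for odd $N$, we have $\cK_\ell\ll\ell^{-1/2}$ unless $\ell\mid m_1(m_2-m_1^*)\prod_{j\geq3}g_{1j}$. Hence $|\cK_q|^2\preccurlyeq q^{-1}(m_1,q)M^{\nu-1}$. By \eqref{mu1}, $\sum_{|m|\leq M}\mu(m)(m,q)\preccurlyeq M^{1-\delta}$. So these tuples contribute $\preccurlyeq q^{-1/2}M^{(\nu-\delta)/2}$.

The remaining tuples split into pairs $(m,m^*)$. Up to tuples of type II, they contribute $\mathsf m_\nu\E V^{\nu/2}$, with $V$ as in the second part of Proposition~\ref{conc}. Therefore
\begin{equation}\label{mom}
\E(\Re\,\zeta E)^\nu=\mathsf m_\nu\mathsf v^{\nu/2}+\Sigma(q)+O(q^{-1/2}Y^{\nu/2-c})+o(1).
\end{equation}
This proves Theorem~\ref{thA}(1).

\subsection{Averaging over a prime factor}

Let $\eta>0$ be small and $L\leq Y^\eta$. Fix $q'$ and $Y$, and let $q=q'\ell$, with $L<\ell\leq2L$ and $\ell\nmid q'$. We claim that
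\begin{equation}\label{avg}
\sum_\ell|\Sigma(q'\ell)|\preccurlyeq q'^{-1/2}M^{\nu/2}.
\end{equation}
This saves a factor $L^{1/2}$ over the bound above.

Let $\mathcal A$ be the set of tuples having an index $i$ such that $m_j\neq\pm m_i$ for $j\neq i$, and such that $(m_i,q')$ and all the $(m_i^2-m_j^2,q')$, $j\ne i$, are at most $M^{1-5\eta}$. These tuples are of type I for every $\ell$. For the other tuples of type I, one of the greatest common divisors in \eqref{typeI} exceeds $M^{1-5\eta}$. The corresponding variable then takes $\preccurlyeq M^{5\eta}$ values, and $\max|b_m|\ll Y^{-c}$ provides the required saving if $\eta$ is small. The tuples with $\ell\mid m_1\cdots m_\nu$ also save $L^{1/2}$, since $\sum_{\ell\mid m}\mu(m)\preccurlyeq1/\ell$ by \eqref{beta}.

For $\ell\nmid m$, the coefficient $b_m$ is the corresponding coefficient $b_m'$ for the modulus $q'$, multiplied by a bounded constant independent of $m$. It remains to bound
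$$
\sum_{\m\in\mathcal A}b'_{m_1}\cdots b'_{m_\nu}\cK_{q'}(\m)F(\m),\qquad F=\sum_\ell e_\ell F_\ell,\qquad F_\ell(\m)=\cK_\ell(\m)\mathbf 1_{\ell\nmid m_1\cdots m_\nu},
$$
for arbitrary $e_\ell\ll1$. The function $F_\ell$ is bounded and periodic modulo $\ell$. Its mean is $O(1/\ell)$, because $\E\,\Kl(a;\ell)\ll1/\ell$. Its mean square is $O(1/\ell)$, by Lemma~\ref{Katz}. By the Chinese remainder theorem, the complete mean of $|F|^2$ is $O(1)$.

Insert \eqref{typeI} for $q'$ into $\sum_{\mathcal A}|\cK_{q'}F|^2$, and fix the values of the greatest common divisors. Sum first over the $m_j$ with $j\neq i$, and then over $m_i$. By positivity, we may let each variable run over $\preccurlyeq1$ full progressions with moduli dividing $q'$, each having $\gg M^{5\eta}\geq L^5$ terms. On these, the average of $F_\ell\overline{F_{\ell'}}$ is its complete mean up to $O(L^{-3})$. Hence $\sum_{\mathcal A}|\cK_{q'}F|^2\preccurlyeq M^\nu/q'$, and Cauchy's inequality gives \eqref{avg}.

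We now prove Theorem~\ref{thA}(2). By the sieve, there is $\eta'>0$ such that all but $\epsilon Q/2$ of the integers $q\leq Q$ exceed $\epsilon Q/4$ and have a prime factor in $(Y^{\eta'},Y^\eta]$. Sum \eqref{avg} over $q'\leq Q/L$ and over dyadic $L\geq Y^{\eta'}$. The sum of $|\Sigma(q)|$ over the squarefree integers in this set is $\preccurlyeq Q^{1/2}Y^{(\nu-\eta')/2}$. If $\epsilon'$ is small enough, this is $o(Q)$, and the $O$-term in \eqref{mom} is $o(1)$. Markov's inequality completes the proof.\qed

\section{Proof of the convergences in law}\label{s7}

From now on, $\log Y=o(\log q)$.

\subsection{The truncated sum}

\begin{proposition}\label{clt}
In the setting of the first part of Proposition~\ref{conc}, assume that $\cR=-\cR$, that $W\to W_0$, and that $\xi_m=b_mK^Z(am)$ satisfies $\xi_m\ll H^{-3}$ for $m\in\cR$. Then $\sum_{m\in\cR}\xi_m$ converges in law to a centered Gaussian of variance $W_0$.
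\end{proposition}

\begin{proof}
Expand the $\nu$-th moment. By Proposition~\ref{off}, the tuples with $\cN(\m)\neq0$ contribute $\ll q^{-c}Y^C=o(1)$.

Say that $m$ and $m'$ are in the same class if $N\mid v_p(m/m')$ for all $p\nmid N$. Since $u(m)\leq H$, each class $\mathcal J$ in $\cR$ has at most $2H$ elements. Roots $x_i$ of integers $m_i$ are eigenvectors for the Galois group over $\Q(e(1/N))$. If two of them have the same character, their ratio lies in this field, which is unramified outside $N$. The two integers are then in the same class. So a vanishing sum $\sum x_i$ splits into vanishing sums over the classes. Consequently, if $\cN(\m)=0$, no class occurs exactly once in $\m$, and a class occurring exactly twice does so as a pair $(m,m^*)$.

Put $V_{\mathcal J}=\sum_{m\in\mathcal J}|\xi_m|^2=\sum_{m\in\mathcal J}\xi_m\xi_{m^*}$, so that $V=\sum V_{\mathcal J}$. For $k\geq3$, Cauchy's inequality gives
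$$
\sum_{\mathcal J}\Bigl(\sum_{m\in\mathcal J}|\xi_m|\Bigr)^k\ll H\cdot H^{-2(k-2)}V\ll V/H.
$$
The moments of $V$ are bounded, so the tuples in which some class occurs at least three times contribute $o(1)$. The others exist only for even $\nu$. Since $V_{\mathcal J}\ll H^{-5}$, they contribute
$$
\mathsf m_\nu\,\E\sum_{\mathcal J_1,\dots,\mathcal J_{\nu/2}\text{ distinct}}V_{\mathcal J_1}\cdots V_{\mathcal J_{\nu/2}}=\mathsf m_\nu\E V^{\nu/2}+o(1).
$$
By Proposition~\ref{conc}, this tends to $\mathsf m_\nu W_0^{\nu/2}$.
\end{proof}

To apply this proposition, note that \eqref{S} can be restricted to $m\in\cR$ with an error tending to $0$ in $L^2$. For $|m|>Y^2$ this follows from \eqref{B}, and for the other $m\notin\cR$ from \eqref{orth}.

It remains to measure the effect of truncation. Let $m$ be regular with $\mu(m)\neq0$, and consider the probability measure $\mathbb P_m$ with density $|K(am)|^2$ on $U$. Under $\mathbb P_m$, the variable $\log|K'(am)|^2$ is a sum of independent terms, indexed by the $\ell\|q$ with $\ell\nmid m$. These terms have bounded absolute third moments. By Lemma~\ref{Katz}, they have mean $h_N+O(\ell^{-c})$ and variance $s_N^2+O(\ell^{-c})$. Hence $\log|K'(am)|^2$ has
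\begin{equation}\label{tilt}
\text{mean }\ h(q)+O(\log H),\qquad\text{variance }\ s_N^2\omega+O(\omega^{1-c}+\omega(r)+\log H),
\end{equation}
and $h(q)=h_N\omega+O(\omega^{1-c}+\omega(r))$.

\subsection{Above the threshold}

We prove Theorem~\ref{thB}(1) and Theorem~\ref{thD}. In the latter, $\omega=o(\log Y)$. Choose $z$ with $\limsup h_N\omega/\log Y<z<1-2\theta$. Put $Z=Y^{z/2}$, and let $\cR$ be the set of all regular integers. On $\cR$ we have $|b_m|\leq Y^{\theta-1/2+o(1)}$, so $\xi_m\ll H^{-3}$ by \eqref{trunc}.

By \eqref{tilt} and Chebyshev's inequality, $|K'(am)|/Z\to0$ in $\mathbb P_m$-probability, uniformly in $m$. Thus $\E|K(am)-K^Z(am)|^2\to0$. It follows that $W\to\mathsf v$, and \eqref{orth} allows us to replace $K$ by $K^Z$. Proposition~\ref{clt} concludes the proof.\qed

\subsection{Below the threshold}

We prove Theorem~\ref{thB}(2). Here $\omega\to\infty$ and $\omega(r)=o(\omega)$. Choose $0<z_0<z_1<z_2<h_N$ with $Y\leq e^{z_0\omega}$ eventually, and put $M=e^{z_1\omega}$ and $Z=e^{z_2\omega/2}$. Both are $q^{o(1)}$.

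By \eqref{Cheb}, \eqref{Rq} and \eqref{B}, we have $\sum\mu(m)\leq e^{o(\omega)}$ and $\sum_{|m|>M}|b_m|\ll e^{-c\omega}$. For $|m|\leq M$, replacing $K$ by $K^Z$ in \eqref{S} costs $\ll e^{o(\omega)}M^{1/2}/Z\ll e^{-c\omega}$ in $L^1$, by \eqref{trunc}. Each such $m$ has $o(\omega)$ prime factors. For a small fixed $s>0$, Lemma~\ref{Katz} therefore gives
$$
\E|K^Z(am)|^2\ll Z^{2s}\prod_{\ell\|q}\E|K_\ell(am)|^{2-2s}\leq\bigl(e^{sz_2+o(1)}\,\E|\Theta|^{2-2s}\bigr)^\omega\ll e^{-c\omega},
$$
because $\E|\Theta|^{2-2s}=1-sh_N+O(s^2)$. By \eqref{orth}, the truncated sum is $\ll e^{-c\omega}$ in $L^2$.\qed

\subsection{The critical window}

We prove Theorem~\ref{thB}(3). By passing to subsequences and using parts (1) and (2), we may assume that $\omega\asymp\log Y$. The hypothesis on $r$ gives $\omega(r)=o(\sqrt\omega)$.

Let $\cR$ be the set of regular $m=dn$ with $|a_f(|n|)|^2\leq H$. By \eqref{R4}, the extra condition removes a set of measure $\ll H^{-1}(\log Y)^C$. On $\cR$ we have $\mu(m)\ll H^4/Y$. With $C$ as in \eqref{trunc}, put
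$$
Z=Y^{1/2}H^{-5}C^{-\omega(r)},\qquad Z_1=Y^{1/2}H.
$$
Then $\xi_m\ll H^{-3}$ on $\cR$. Since $\sum_{\cR}|b_m|\ll(YH)^{1/2}$, replacing $K$ by $K^{Z_1}$ costs $O(H^{-1/2})$ in $L^1$.

Both $\log Z^2$ and $\log Z_1^2$ equal $\log Y+o(\sqrt\omega)$. By \eqref{tilt} and the Berry--Esseen theorem, we have, uniformly for $m\in\cR$ with $\mu(m)\ne0$,
$$
\E|K^{Z_1}(am)-K^Z(am)|^2\to0,\qquad\E|K^Z(am)|^2\to\Phi(\tau).
$$
By the first limit and \eqref{orth}, we can replace $K^{Z_1}$ by $K^Z$. By the second, $W\to\mathsf v\,\Phi(\tau)$. Proposition~\ref{clt} concludes the proof.\qed

\begin{remark}\label{counter}
Some condition on $r(q)$ is necessary in Theorem~\ref{thB}(1). Given $Y$, choose a prime $p>e^Y$ which splits completely in the field generated by all the $N$-th roots of the integers $0<|m|\leq Y^2$. Put $q=p^2$, so that $\omega(q)=1$ and $Y=q^{o(1)}$. If $a$ is not an $N$-th power modulo $p$, then \eqref{SP} gives $K(am)=0$ for all these $m$. Hence $E(a)=o(1)$ on a proportion $1-1/N$ of the classes, and $E$ does not converge in law to $\G$.
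\end{remark}

\end{document}
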